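\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\PQ}{\textsc{PQ}}
\newcommand{\PQT}{\textsc{PQ-TS}}
\newcommand{\Dyck}{\textsc{Dyck}(2)}
\newcommand{\Tow}{\textsc{Towers}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\newcommand{\mi}{\mathrm{I}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\kl}{\mathrm{KL}}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ins}{\texttt{ins}}
\newcommand{\ext}{\texttt{ext}}

\title{Tight Streaming Bounds for Checking Priority Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A checker reads the $N$ insertions and extractions performed on a priority queue, and must decide with little memory whether the queue behaved correctly. Fran\c{c}ois and Magniez gave a lower bound of $\Omega(\sqrt N/p)$ bits for $p$ passes in one direction, even with timestamps, and an algorithm with $\Order((\log N)^2)$ bits and one pass in each direction.

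We determine the space complexity up to constant factors when values range up to $N^c$, for any constant $c>1$. For $2\le p\le N^{1/2-\eps}$ passes in one direction it is $\Theta(\sqrt{N\log N}/p)$, with or without timestamps. For one pass it is $\Theta(\sqrt N\log N)$ without timestamps, and $\Theta(\sqrt{N\log N\log\log N})$ with them. For $2\le p\le\log N$ bidirectional passes without timestamps it is $\Theta((\log N)^2/p)$, so the algorithm of Fran\c{c}ois and Magniez is optimal. Without timestamps, we get tight bounds for every range of values from linear to polynomial in $N$.
\end{abstract}

\section{Introduction}

Memory checking, introduced by Blum, Evans, Gemmell, Kannan and Naor~\cite{begkn}, asks how much trusted memory is needed to monitor a large untrusted data structure. When the verdict is only due after the last operation, the checker is a streaming algorithm for the language of valid histories. We study this question for priority queues.

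\begin{definition}[$\PQ$]
Let $w$ be a sequence of $N$ operations $\ins(v)$, $\ext(v)$, with $v\in\{0,\dots,U\}$. Then $w\in\PQ(U)$ if, starting from the empty multiset, every extraction removes a largest element of the current multiset, and the final multiset is empty.
\end{definition}

Chu, Kannan and McGregor~\cite{ckm} gave a one-pass checker with space $\tilde\Order(\sqrt N)$ for a variant in which items carry their time of insertion.

\begin{definition}[$\PQT$]
Let each operation of $w$ carry an integer, its timestamp. Then $w\in\PQT(U)$ if the operations form a word of $\PQ(U)$, the timestamp of each insertion is its position, and each extraction has the value and timestamp of a distinct earlier insertion.
\end{definition}

Chakrabarti, Cormode, Kondapally and McGregor~\cite{cckm} then recognized $\PQ(U)$ itself in one pass with space $\Order(\sqrt N(\log U+\log N))$. Lower bounds for $\PQ$ came from the language $\Dyck$ of well-parenthesized expressions. Magniez, Mathieu and Nayak~\cite{mmn} proved $\Omega(\sqrt{N\log N})$ for one pass and error at most $1/(N\log N)$. For constant error and $p$ passes, the bound is $\Omega(\sqrt N/p)$, by~\cite{cckm} and by Jain and Nayak~\cite{jn}. Fran\c{c}ois and Magniez~\cite{fm} extended the latter bound to $\PQT(3N/2)$. They also recognized $\PQ(U)$ with space $\Order(\log N(\log U+\log N))$ using one pass in each direction.

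These works leave a logarithmic gap already for one pass. For bidirectional algorithms, we know of no earlier lower bound above $\Omega(\log N)$. Throughout, $N$ is even and large, $N\le U\le N^c$ for a fixed constant $c$, and
\[\lambda=\log(2U/N).\]
Passes go from left to right unless stated otherwise. Our first result (Section~\ref{sec:lb}) raises the lower bounds for both languages.

\begin{theorem}\label{thm:lb}
A $p$-pass randomized streaming algorithm with error $1/3$ needs space
\begin{enumerate}
\item[(a)] $\Omega(\sqrt{N\lambda}/p)$ for $\PQT(U)$, and $\Omega(\sqrt{N\lambda\log(2\lambda)})$ if $p=1$;
\item[(b)] $\Omega(\sqrt{N(\lambda+\log\log N)}/p)$ for $\PQ(U)$, and $\Omega(\sqrt{N\lambda\log N})$ if $p=1$.
\end{enumerate}
\end{theorem}

The hard instances are nested like those of~\cite{mmn,fm}, but every value carries many bits. All four bounds follow from one information trade-off for Augmented Index, related to those of~\cite{mmn,cckm,jn,ck}, and one direct sum argument. The proof does not rely on the three-player lemma of~\cite{fm}, for a reason explained in Section~\ref{sec:cost}.

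Our second result (Section~\ref{sec:algo}) gives matching algorithms.

\begin{theorem}\label{thm:ub}
Fix $\eps>0$. There are randomized streaming algorithms with error $1/3$ for
\begin{enumerate}
\item[(a)] $\PQ(U)$ and $\PQT(U)$, with $p\ge2$ passes and space $\Order(\sqrt{N(\lambda+\log\log N)}/p+N^\eps)$;
\item[(b)] $\PQ(U)$ and $\PQT(U)$, with one pass and space $\Order(\sqrt{N\lambda\log N})$;
\item[(c)] $\PQT(U)$, with one pass and space $\Order(\sqrt{N\log N\log\log N})$.
\end{enumerate}
The algorithms of (a) and (b) never reject a valid input.
\end{theorem}

The gain in (a) comes from letting one pass leave a few bits of advice per block of the stream, which tell the next pass which values to remember. Last, we show that the bidirectional algorithm of~\cite{fm} is optimal.

\begin{theorem}\label{thm:bi}
For $2\le p\le\log N$, the space complexity of $\PQ(U)$ with $p$ bidirectional passes and error $1/3$ is $\Theta((\log N)^2/p)$.
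\end{theorem}

For $U=N^c$ with $c>1$, Theorems~\ref{thm:lb} and~\ref{thm:ub} give the following picture.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
 & one pass & $2\le p\le N^{1/2-\eps}$ passes\\\hline
$\PQ$ & $\Theta(\sqrt N\log N)$ & $\Theta(\sqrt{N\log N}/p)$\\
$\PQT$ & $\Theta(\sqrt{N\log N\log\log N})$ & $\Theta(\sqrt{N\log N}/p)$
\end{tabular}
\end{center}
Thus a second pass in the same direction saves an unbounded factor, and in this range timestamps help only for a single pass. The proofs also give two bounds for $\Dyck$: $\Omega(\sqrt{N\log N})$ for one pass with \emph{constant} error, and $\Omega((\log N)^2/p)$ for $p$ bidirectional passes. Both algorithms of~\cite{mmn} are therefore optimal for constant error.

Some cases remain open. For $\PQ$ our bounds match for all $N\le U\le N^c$, but for $\PQT$ they can differ when $U=N^{1+o(1)}$. With $2\le p\le N^{1/2-\eps}$ this gap is a factor $\Order(\sqrt{\log\log N})$, and it disappears once $U\ge N(\log N)^{\Omega(1)}$. We do not settle $p\ge N^{1/2-o(1)}$, nor bidirectional passes with timestamps. We also do not optimize time; in particular, algorithm (c) ends with an exhaustive search.

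\section{Preliminaries}

\begin{definition}[Streaming algorithm]
A $p$-pass streaming algorithm with space $s$ knows $N$ and $U$, reads its input $p$ times from left to right, and uses at most $s$ bits of memory. A bidirectional algorithm fixes in advance an arbitrary direction for each pass.
\end{definition}

Our lower bounds hold even if the algorithm has free access to its random coins and to its position in the stream. Our algorithms pay for both.

Logarithms are in base $2$. We write $\h$, $\mi$ and $\kl$ for entropy, mutual information and relative entropy, and use their chain rules and the data processing inequality~\cite{ct}. For $f,g\in[0,1]$, $\kl(g\|f)$ refers to two bits of means $g$ and $f$. Pinsker's inequality implies that two distributions at total variation distance $d$ have relative entropy at least $2d^2$. We also use that $\mi(X:Y|Z,R)\ge\mi(X:Y|R)$ when $X$ and $Z$ are independent given $R$.

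Let $z$ be a vector of integers in $[-N,N]$ indexed by $\{0,\dots,V\}$, where $V=N^{\Order(1)}$. Its \emph{hashcode} is $\sum_v z(v)\alpha^v\bmod P$, where $P\in(NV,2NV]$ is prime and $\alpha$ is uniform modulo $P$. The hashcode is linear in $z$ and takes $\Order(\log N)$ bits. If $z\neq0$, it vanishes with probability at most $1/N$.

\section{Lower bounds for $\PQT$ and $\PQ$}\label{sec:lb}

We first describe the hard instances and derive Theorem~\ref{thm:lb} from a bound on their complexity. We then prove that bound by isolating one motif of the instance, and finally turn to bidirectional passes. Let $\delta=10^{-3}$. Running a constant number of copies in parallel, we may assume that algorithms have error at most $\delta$.

\subsection{From Augmented Index to hard instances}

Let $M=n\ell$ and $x\in\{0,1\}^M$. A \emph{query} is a string $u\in\{0,1\}^k$ with $1\le k\le M$. The pair $(x,u)$ is \emph{honest} if $u=x[1,k]$. It is \emph{faulty} if $u=x[1,k-1]0$ and $x[k]=1$. We consider no other pairs.

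Cut $x$ into $n$ words of $\ell$ bits, read as integers $\langle x\rangle_1,\dots,\langle x\rangle_n$ with the most significant bit first. Let $\hat u$ be $u$ padded with ones to length $M$, and let $j=\lceil k/\ell\rceil$. Given an offset $o$, put
\[v_i=o+(n-i)2^\ell+\langle x\rangle_i,\qquad v'_i=o+(n-i)2^\ell+\langle\hat u\rangle_i .\]
The \emph{motif} of $(x,u)$ has three pieces, of lengths $n$, $2n$ and $n$:
\begin{align*}
A&=\ins(v_1)\cdots\ins(v_n),\\
B&=\ext(v'_1)\cdots\ext(v'_{j-1})\ \bigl(\ins(v'_j)\,\ext(v'_j)\bigr)^{n-j+1}\ \ins(v'_1)\cdots\ins(v'_{j-1}),\\
C&=\ext(v_1)\cdots\ext(v_n).
\end{align*}
Its values lie in $[o,o+n2^\ell)$. We have $v_1>\dots>v_n$, and $v'_i=v_i$ for $i<j$. If the pair is honest then $v'_j\ge v_j$, so $ABC$ is valid. It stays valid when valid words on larger values are placed between the pieces. If the pair is faulty, then $v'_j$ is extracted while $v_j>v'_j$ is in the queue.

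For $\PQT$ we add the timestamps of the matching insertions and set $L=\ell$. For $\PQ$ we set $L=M$. Call $\lceil k/L\rceil$ the \emph{segment} of $u$. In both cases, $A$ depends only on $x$, $B$ only on $u$, and $C$ only on $x$ and the segment of $u$.

\begin{quote}
$\Tow(r,m,n,\ell)$
\begin{itemize}
\item A \emph{tower} is a word $A_1B_1A_2B_2\cdots A_mB_m\,C_m\cdots C_2C_1$ made of $m$ motifs, where motif $i$ has offset $(i-1)n2^\ell$.
\item An instance is a concatenation of $r$ towers, padded to length $N$ with copies of $\ins(0)\,\ext(0)$.
\end{itemize}
\end{quote}
This requires $4rmn\le N$ and $mn2^\ell\le U$. An instance is valid exactly when all its pairs are honest.

An algorithm has three natural options. It can carry $x$ from $A$ to $B$. It can carry the positions of $m$ queries within their segments across the middle of a tower. Or it can carry something about each of the $rm$ queries to the next pass. The next lemma says that it must pay for one of these.

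\begin{lemma}\label{lem:towers}
Let $L\ge2^{26}$ and $rm\ge2/\delta$. A $p$-pass algorithm with space $s$ and error $\delta$ on $\Tow(r,m,n,\ell)$ satisfies
$ps=\Omega(\min\{M,\ m\log L,\ rm\})$. If $p=1$, the term $rm$ can be omitted.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\ell_0=2^{26}$, $\ell=\ell_0+\lfloor\lambda+\log r\rfloor$ and $n=\lfloor 2^{-\ell_0-2}N/(rm)\rfloor$, with $r$ and $m$ as below, rounded up.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc|c}
 & $r$ & $m$ & $L$ & bound on $ps$\\\hline
$\PQT$, any $p$ & $1$ & $\sqrt{N\ell}$ & $\ell$ & $\Omega(\sqrt{N\ell})$\\
$\PQT$, $p=1$ & $1$ & $\sqrt{N\ell/\log\ell}$ & $\ell$ & $\Omega(\sqrt{N\ell\log\ell})$\\
$\PQ$, any $p$ & $\log N$ & $\sqrt{N\ell}/r$ & $M$ & $\Omega(\sqrt{N\ell})$\\
$\PQ$, $p=1$ & $1$ & $\sqrt{N\ell/\log N}$ & $M$ & $\Omega(\sqrt{N\ell\log N})$
\end{tabular}
\end{center}
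In each row $4rmn\le N$ and $mn2^\ell\le U$. Moreover $M=\Theta(N\ell/(rm))$ and $\log M=\Theta(\log N)$. Lemma~\ref{lem:towers} gives the last column.
\end{proof}

\subsection{Information cost of a single motif}\label{sec:cost}

The following notion keeps only the properties of a communication transcript that we need.

\begin{definition}[View]
A view assigns a finite random variable $W(x,u)$ to each honest or faulty pair, so that:
\begin{enumerate}
\item[(i)] $\Pr(W(x,u)=\omega)=\alpha_\omega(x)\beta_\omega(u)$ for some nonnegative functions $\alpha_\omega,\beta_\omega$;
\item[(ii)] $W(x,u)$ determines a verdict, which accepts honest pairs and rejects faulty pairs with probability at least $1-\delta$.
\end{enumerate}
\end{definition}

Let $X\in\{0,1\}^M$ and $K\in\{1,\dots,M\}$ be uniform and independent. Put $Q=X[1,K]$ and $J=\lceil K/L\rceil$. We call $(X,Q)$ a \emph{random honest pair}. The next lemma is proved in Appendix~\ref{app:lb}.

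\begin{lemma}\label{lem:view}
Given a view, let $W=W(X,Q)$, let $S$ be a function of $W$, and let $a\ge1$ be an integer. Assume that
\[\mi(X:S)\le\delta M,\qquad \mi(K:S|X)\le\delta,\qquad \mi(X:W|S,Q)\le a.\]
Then $\mi(K:W|X,J)\ge\frac14\log\frac{L}{512a}-1$.
\end{lemma}

When $S$ is constant and $L=M$, this has the same form as the trade-off of Chakrabarti and Kondapally~\cite{ck}. The new point is that a part $S$ of the view may reveal a linear amount of information on $X$, provided it is nearly independent of $K$.

Some care is needed in passing from a stream to a view. The three-player lemma that ends Section~3 of the arXiv version of~\cite{fm} bounds the information in the messages of two players separately, and does not hold as stated. In its notation, $B$ can send a private random bit $\rho$ to $C$, who returns $x[k]\oplus\rho$ through $A$. Then $B$ knows the answer, although both information costs are zero. The proof below controls all the relevant memory states jointly. In particular, Theorem~\ref{thm:lb}(a) confirms the bound $\Omega(\sqrt N/p)$ stated in~\cite{fm}.

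\begin{proof}[Proof of Lemma~\ref{lem:towers}]
Give all motifs independent random honest pairs. Let $R$ be the coins of the algorithm. Let $E$ consist of the verdict and the memory states at the end of passes $1,\dots,p-1$, so that $|E|=(p-1)s+1\le ps$. We may assume that
\[ps+1\le\delta M\qquad\text{and}\qquad 2|E|\le\delta rm,\]
since otherwise the lemma holds. The second inequality is automatic if $p=1$. We prove that $ps\ge m(\log L)/32$.

\emph{Choosing a tower.} For a tower, let $G=(G_1,\dots,G_m)$ be its inputs, where $G_i=(X_i,K_i)$. Let $T$ consist of $R$, $E$ and the inputs of all earlier towers. By the chain rule, the quantities $\mi(G:T)$ of the $r$ towers sum to at most $|E|$. Fix a tower with $\mi(G:T)\le|E|/r$.

Let $\Pi_i$ be the $p$ memory states after $A_i$, one per pass, and let $Z$ be the $p$ states after $B_m$. Put $V_i=(\Pi_i,Q_i)$. Since $T$ determines the state at the start of the tower in every pass, $\Pi_i$ is a function of $(T,V_{<i},X_i)$. Also $Z$ is a function of $(T,V_{\le i},G_{>i})$.

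\emph{Choosing a motif.} Define
\[e_i=\mi(G_i:T,V_{<i})+\mi(X_i:G_{>i}|T,V_{\le i}),\qquad h_i=\h(G_{\ge i}|T,V_{<i}),\]
with $h_{m+1}=0$. The tuples $(T,V_{<i},G_i)$ and $(T,V_{\le i},X_i)$ determine each other. Therefore
\[h_i=\h(G_i|T,V_{<i})+\h(G_{>i}|T,V_{\le i},X_i)=\h(G_i)+h_{i+1}-e_i.\]
Summing gives $\sum_ie_i=\h(G)-\h(G|T)\le|E|/r$.

Next let $z_i=\mi(K_i:T,Z|\mathbf X,\mathbf J,K_{<i})$, where bold letters denote tuples over the whole tower. Since $R$ and the earlier towers are independent of $G$, the chain rule gives $\sum_iz_i\le|E|+ps\le2ps$. By averaging, we can fix $i$ with
\[e_i\le\frac{2|E|}{rm}\le\delta\qquad\text{and}\qquad z_i\le\frac{4ps}m.\]

\emph{Building the view.} Place a pair $(x,u)$ in motif $i$, keep the other motifs random, and let
\[S=(T,V_{<i},\Pi_i),\qquad W=(S,Z,X_{>i},J_{\ge i}).\]
Property~(ii) holds because $E$ contains the verdict.

For~(i), fix a value $\omega$. It specifies $R$, the earlier towers, $Q_{<i}$, $X_{>i}$ and $J_{>i}$. Condition on these values, an event whose probability does not depend on $(x,u)$. The remaining randomness has two independent parts. The first is $X_{<i}$ together with the later towers, and the second is $K_{>i}$. By induction along the execution, $W=\omega$ if and only if both conditions below hold.
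\begin{itemize}
\item In each pass, starting from the initial state or from the state specified by $E$, reading the stream up to the end of $A_i$ produces the specified states $\Pi_{\le i}$. Moreover, starting from the state specified by $Z$, reading from $C_m$ to the end produces the state or verdict specified by $E$. Here $C_i$ is formed with the segment $J_i$ specified by $\omega$.
\item The segment of $u$ is the specified $J_i$. In each pass, starting from the state specified by $\Pi_i$, reading $B_iA_{i+1}\cdots B_m$ produces the state specified by $Z$.
\end{itemize}
The first condition depends only on $x$ and the first part of the randomness. The second depends only on $u$ and the second part. This proves~(i).

\emph{Applying Lemma~\ref{lem:view}.} Let motif $i$ be random honest again. Then $\mi(X_i:S)\le e_i+ps\le\delta M$, and
$\mi(K_i:S|X_i)=\mi(K_i:T,V_{<i}|X_i)\le e_i\le\delta$.
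As $W$ is a function of $(S,Q_i,G_{>i})$, we have
\[\mi(X_i:W|S,Q_i)\le\mi(X_i:G_{>i}|T,V_{\le i})\le e_i\le1.\]
Finally $W$ is a function of $(T,Z,\mathbf X,\mathbf J,K_{<i})$, so $\mi(K_i:W|X_i,J_i)\le z_i$. Lemma~\ref{lem:view} with $a=1$ gives $4ps/m\ge(\log L-13)/4\ge(\log L)/8$.
\end{proof}

\subsection{Bidirectional lower bound}

We now arrange the motifs in a binary tree. We must find a query about which the states on its two sides \emph{together} reveal little. For this we use an entropy version of the pairing of leaves by which Gavoille, Peleg, P\'erennes and Raz~\cite{gppr} bounded the length of distance labels in trees.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:bi}]
Let $\ell=1$, $L=M=n=\lfloor\sqrt N/4\rfloor$ and $d=\lfloor(\log N)/2\rfloor$. Give each binary string $v$ with $|v|<d$ a motif of offset $2n|v|$, on an independent random honest pair. Define
\[w_v=A_v\,w_{v0}\,B_v\,w_{v1}\,C_v,\]
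where $w_v$ is empty if $|v|=d$. The word of the root has length at most $N$ and values at most $2nd\le U$. We pad it to length $N$. Each leaf $v\in\{0,1\}^d$ marks a position in the stream; let $Z_v$ be the $p$ memory states at that position. Let $R$ be the coins, and $\mathbf X$ the tuple of all the $X_v$.

For $0\le j\le d$ and $y\in\{0,1\}^{d-j}$, put
\[\mathbf Z_y=(Z_{vy})_{v\in\{0,1\}^j},\qquad F_j=(R,\mathbf X,(K_v)_{|v|<j}),\qquad h_j=2^{-j}\Exp_y\h(\mathbf Z_y|F_j),\]
where $y$ is uniform. Then $h_0\le ps$ and $h_d\ge0$, so some $j$ satisfies $h_j-h_{j+1}\le ps/d$.

For $y$ of length $d-j-1$ we have $\mathbf Z_y=(\mathbf Z_{0y},\mathbf Z_{1y})$, and hence $\Exp_y\h(\mathbf Z_y|F_j)\le2^{j+1}h_j$. Using the independence of the $K_v$,
\[\sum_{|v|=j}\Exp_y\mi(K_v:Z_{v0y},Z_{v1y}|R,\mathbf X)
\le\Exp_y\mi((K_v)_{|v|=j}:\mathbf Z_y|F_j)\le2^{j+1}(h_j-h_{j+1}).\]
So we can fix $v$ and $y$ with $\mi(K_v:Z_{v0y},Z_{v1y}|R,\mathbf X)\le2ps/d$.

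Place $(x,u)$ in motif $v$. Let $W$ consist of $R$, all $X_{v'}$ with $v'\ne v$, the states $Z_{v0y},Z_{v1y}$, and the verdict. The part of the stream between the two leaves contains $B_v$, while $A_v$ and $C_v$ lie outside it. Each other $K_{v'}$ affects only $B_{v'}$, which lies entirely inside or entirely outside. Given $R$ and the $X_{v'}$, the event $W=\omega$ is thus the conjunction of a condition on $u$ and the inside $K_{v'}$, and a condition on $x$ and the outside $K_{v'}$. Hence $W$ is a view.

Lemma~\ref{lem:view} applies with $S$ constant and $a=2ps+1$, and gives
\[\frac{2ps}d+1\ge\frac14\log\frac n{512(2ps+1)}-1.\]
Either $ps\ge N^{1/4}$, or the right side is $\Omega(\log N)$. In both cases $ps=\Omega((\log N)^2)$.
\end{proof}

For $\Dyck$, take $\ell=1$, $L=M$, and the motif of~\cite{mmn}. Piece $A$ opens parentheses of types $x[M],\dots,x[1]$. Piece $B$ closes types $u[1],\dots,u[k]$, reopens them, and is padded to length $2M$ with matched pairs. Piece $C$ closes $x[1],\dots,x[M]$. Both proofs above apply unchanged. With $r=1$ and $m=\lceil\sqrt{N/\log N}\rceil$ in Lemma~\ref{lem:towers}, they give the bounds stated in the introduction.

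\section{Streaming algorithms for $\PQ$ and $\PQT$}\label{sec:algo}

All our algorithms allow duplicate values. When timestamps are present, we check that each insertion is stamped with its position and each extraction with an earlier position. One hashcode then checks that the inserted and extracted pairs (value, timestamp) form the same multiset. This reduces $\PQT$ to $\PQ$ with $\Order(\log N)$ extra bits.

\subsection{Links and the bidirectional algorithm}

Let $c_t(v)$ be the number of $\ins(v)$ minus the number of $\ext(v)$ in $w[1,t]$. One hashcode checks that $c_N=0$, which we assume from now on. We identify an extraction with its position $\tau$, and write $b_\tau$ for its value. It is \emph{correct} if $c_\tau$ vanishes above $b_\tau$ and $c_\tau(b_\tau)\ge0$. The stream is valid exactly when all extractions are correct.

Order the extractions lexicographically by $(b_\tau,c_\tau(b_\tau),\tau)$, and write $\prec$ for this order. For $\sigma\prec\tau$, the \emph{link from $\tau$ to $\sigma$ holds} if $c_\tau-c_\sigma$ vanishes above $b_\tau$ and is nonnegative at $b_\tau$. Here $\sigma$ may occur before or after $\tau$.

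\begin{lemma}\label{lem:link}
In a valid stream all links hold. In an invalid stream, let $\tau^*$ be the smallest incorrect extraction for $\prec$. Then no link from $\tau^*$ holds.
\end{lemma}
\begin{proof}
Let $\sigma\prec\tau$ with $\sigma$ correct. Then $c_\sigma$ vanishes above $b_\tau$ and $c_\sigma(b_\tau)\ge0$. So if the link holds, $\tau$ is correct. Conversely, let $\tau$ be correct. If $b_\sigma<b_\tau$ then $c_\sigma(b_\tau)=0$, and if $b_\sigma=b_\tau$ then $c_\sigma(b_\tau)\le c_\tau(b_\tau)$ by definition of $\prec$. So the link holds. Both claims follow.
\end{proof}

A \emph{probe} started at $\tau$ stores $\tau$, $b_\tau$, the integer $(c_t-c_\tau)(b_\tau)$, and the hashcode of $c_t-c_\tau$ above $b_\tau$, where $t$ is the current position. It takes $\Order(\log N)$ bits and can be updated in either direction. At each extraction $\sigma$ it can tell whether $\sigma\prec\tau$. If so, it tests the link and stops. If it reaches the end of a forward pass, it tests whether $\tau$ is correct, using $c_N=0$. Any failed test causes rejection.

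As in~\cite{mmn,fm}, a \emph{block of level $j$} is an interval $((a-1)2^j,a2^j]\cap[1,N]$, for $0\le j\le\lceil\log N\rceil$. Its \emph{leader} is its smallest extraction for $\prec$. While a block is being read, its \emph{current leader} is the smallest extraction read in it so far. The \emph{basic procedure} of level $j$ starts a probe at each new current leader, and discards the probe when the block ends. At the top level, it first performs the final test of a forward pass.

In an invalid stream, this final test catches $\tau^*$ if it is the leader of the whole stream. Otherwise let $I^*$ be the smallest block that contains $\tau^*$ and has a different leader. Then $\tau^*$ is the leader of one half of $I^*$, and the other half contains a smaller extraction. If the half of $\tau^*$ is read first, the basic procedure of the level of $I^*$ tests a link from $\tau^*$. It then rejects with probability at least $1-1/N$.

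\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:bi}]
Run the basic procedure of each level once in each direction, and share the levels evenly among $\lfloor p/2\rfloor$ pairs of passes. (For $p=2$ this is a variant of the algorithm of~\cite{fm}.)
\end{proof}

\subsection{Forward algorithms for $\PQ$}

Call a block $I$ \emph{rising} if its left and right halves have leaders $\sigma_I$ and $\tau_I$ with $\sigma_I\prec\tau_I$. Every forward pass runs all basic procedures, in $\Order((\log N)^2)$ bits. It remains to treat the case where $I^*$ is rising and $\tau^*=\tau_{I^*}$.

We design a two-pass test that catches this case with probability $\Omega(1/q)$, where $q\ge2$ is a power of $2$. It has two more parameters, $\Lambda\ge1$ and $L=2^{j_0}$. Put
\[\theta_j=\Lambda\,4^{|j-j_0|},\qquad R_j=2^j\theta_j,\qquad q_j=q\cdot4^{\max(0,j-j_0)}.\]
These satisfy
\begin{equation}\label{eq:scales}
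R_j\ge\Lambda L\,2^{|j-j_0|},\qquad 2^j/q_j=(L/q)\,2^{-|j-j_0|}.
\end{equation}
A rising block $I$ of level $j$ is \emph{steep} if $b_{\tau_I}-b_{\sigma_I}\ge R_j$, and \emph{flat} otherwise. Steep blocks are checked by probes, and flat blocks by tables, which we now define.

Let $D=\lceil N^{\eps/2}\rceil$, and let $k=\Order(1)$ be the least integer with $D^k>U$. Fix a digit position $i\in\{0,\dots,k-1\}$. Consider a block of level $j$ with current leader $\sigma$. A value $v$ with \emph{height} $y=v-b_\sigma\in[0,R_j)$ belongs to the \emph{cell} $\lfloor y/D^i\rfloor$ and to the \emph{group} $\lfloor y/D^{i+1}\rfloor$. A group has at most $D$ cells.

Some groups are \emph{tracked}. The \emph{table} has one entry for each cell of a tracked group. This entry is the integer $(c_t-c_\sigma)(v)$ if $i=0$, and the hashcode of $c_t-c_\sigma$ on the cell if $i>0$. One extra hashcode covers all heights at least $R_j$. The table is reset whenever the current leader changes.

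At any other extraction $\tau$ of the block with height below $R_j$, the table rejects in three cases: the extra hashcode is nonzero; a cell entirely above $b_\tau$ has a nonzero entry; or $i=0$ and the entry of $b_\tau$ is negative. By Lemma~\ref{lem:link} it never rejects a valid stream, whichever groups are tracked. Its size is bounded in Appendix~\ref{app:algo}.

\begin{lemma}\label{lem:table}
Fix the stream, $i$, a block of level $j$ and a current leader. Suppose that one given group is tracked, and every other group is tracked with probability at most $\gamma$. Then the largest size of the table, over all times and all $\alpha$, has expectation $\Order(\gamma2^j\log(2\theta_j)+D\log N)$. If $i=0$ and all groups are tracked, the size is always $\Order(2^j\log(2\theta_j)+\log N)$.
\end{lemma}

For a flat block $I$, let $e_I$ be the group of $b_{\tau_I}$ relative to $\sigma_I$.

\begin{quote}
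Two-pass test
\begin{itemize}
\item Choose $i\in\{0,\dots,k-1\}$ and $\rho\in\{0,\dots,q-1\}$ uniformly. For each level $j$, choose a pairwise independent function $h_j$ from pairs (block, group) to $\{0,\dots,q_j-1\}$.
\item At level $j$, each run of $q/2$ consecutive blocks shares one \emph{register} of $\log(q_j/q)$ bits, initially $0$. For $j\le j_0$, registers take no space and always hold $0$.
\item First pass. At the end of a rising block $I$ of level $j$:
\begin{itemize}
\item if $I$ is steep and $\lfloor b_{\tau_I}/R_j\rfloor\equiv\rho\pmod q$, copy the probe of $\tau_I$ from level $j-1$, and keep it until it performs its test;
\item if $I$ is flat and $h_j(I,e_I)<q_j/q$, write $h_j(I,e_I)$ in the register of $I$.
\end{itemize}
\item Second pass. In a block $I$ of level $j$ whose register holds $z$, run the table that tracks the groups $e$ with $h_j(I,e)=z$. If its size exceeds four times the bound of Lemma~\ref{lem:table} for $\gamma=1/q_j$, drop it until the next reset.
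\end{itemize}
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:ub}(a)]
We may assume $p\le N$. Let $q$ be the power of $2$ in $(p/2,p]$, let $\Lambda=\lceil U(\log N)/N\rceil$, and take $L=\Theta(\sqrt{N/\log(2\Lambda)})$.

\emph{Space.} Suppose that the probes kept for two steep blocks $I,I'$ of level $j$ run simultaneously, with $I$ before $I'$. The first has not stopped at $\sigma_{I'}$, so $b_{\tau_{I'}}\ge b_{\sigma_{I'}}+R_j\ge b_{\tau_I}+R_j$. Hence level $j$ keeps at most $1+U/(qR_j)$ probes at a time. By~\eqref{eq:scales}, all probes take $\Order(N/(qL)+(\log N)^2)$ bits.

The registers take $\sum_{j>j_0}\Order((j-j_0)(1+N/(q2^j)))$ bits, which obeys the same bound. By~\eqref{eq:scales} again, the tables take $\Order((L/q)\log(2\Lambda)+D(\log N)^2)$ bits. The total is $\Order(\sqrt{N\log(2\Lambda)}/q+N^\eps)$, and $\log(2\Lambda)=\Theta(\lambda+\log\log N)$.

\emph{Correctness.} Valid streams are never rejected. Let $I^*$ be rising, of level $j$, with $\tau^*=\tau_{I^*}$. If it is steep, the probe of $\tau^*$ is kept with probability $1/q$, and the condition it tests is false.

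Suppose that $I^*$ is flat. When $\tau^*$ is read, the current leader of $I^*$ is $\sigma_{I^*}$. The link from $\tau^*$ to $\sigma_{I^*}$ fails at some value $v\ge b_{\tau^*}$. If $v=b_{\tau^*}$, or if $v$ has height at least $R_j$, let $i^*=0$. Otherwise let $i^*$ be the most significant position where the heights of $v$ and $b_{\tau^*}$ differ in base $D$. In that last case, for $i=i^*$, the value $v$ lies in group $e_{I^*}$ and in a cell above that of $b_{\tau^*}$. So in every case, a table with $i=i^*$ that tracks $e_{I^*}$ rejects with probability at least $1-1/N$ over $\alpha$.

With probability $1/(kq)$, we have $i=i^*$ and $h_j(I^*,e_{I^*})=z$ for some $z<q_j/q$. Condition on this, and on $z$. By pairwise independence, each other block sharing the register writes with probability at most $1/q$. So $z$ is overwritten with probability at most $1/2$. Each other group of $I^*$ hashes to $z$ with probability $1/q_j$. So by Markov's inequality, the table defined by $z$ is too large with probability at most $1/4$.

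The test therefore rejects with probability at least $1/(5kq)$. We run $20k$ independent copies in each of $q/2$ pairs of passes, for an error of at most $e^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}(b)]
Let $\Lambda=\lceil U/N\rceil$, $L=\Theta(\sqrt{N(\log N)/\lambda})$ and $i=0$. At levels $j\le j_0$, track all groups and keep the probes of all steep blocks. At levels $j>j_0$, use no table and keep the probes of all rising blocks. No register is needed, so one pass suffices, and $\tau^*$ is caught unless a hashcode vanishes by accident.

As above, $\Order(N/L+\log N)$ probes run at a time. By Lemma~\ref{lem:table} the tables take $\Order(L\lambda+(\log N)^2)$ bits. The total is $\Order(\sqrt{N\lambda\log N})$.
\end{proof}

\subsection{One-pass algorithm when timestamps are given}

With timestamps, each block gives rise to a single comparison between one of its extractions and a later one. We avoid storing the first value, and store only the precision at which the two should be compared. That precision is found by hashing prefixes, as in protocols for Greater-Than (see~\cite{mnsw}), into counting Bloom filters~\cite{fcab}.

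\begin{proof}[Proof of Theorem~\ref{thm:ub}(c)]
By the checks at the start of this section, we may assume that timestamps match each insertion with a later extraction of the same value. Call such a pair an \emph{item}. The stream is invalid exactly when some item is present while a smaller value is extracted.

Let $\ell=\lceil\log(U+1)\rceil$, $\kappa=\lceil\log\ell\rceil$ and $L=\lceil\sqrt{N\kappa/\ell}\rceil$. In this proof, blocks are the consecutive intervals of length $L$, numbered $I=1,\dots,m$. An \emph{epoch} is a run of $\ell$ consecutive blocks. We use $\Order(L\ell+m\kappa)=\Order(\sqrt{N\ell\kappa})$ bits.

Let $b_I$ be the least value extracted in $I$, or $U$ if there is none. An item \emph{spans} $I$ if it is inserted before $I$ and extracted after $I$. Let $x_I$ be the value of the first such item to be extracted, or $0$ if there is none. Block $I$ is \emph{pending} from its end until that extraction. One bit per block and the timestamps suffice to recognize $x_I$ when it arrives. In a valid stream, $x_I$ is the largest value spanning $I$ (if any), and $x_I\le b_I$.

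\emph{Direct tests.} We store the current block. We reject if an item inserted or extracted in it is present while a smaller value is extracted in it. We also store the $b_I$ of the current epoch, and check $x_I\le b_I$ whenever $x_I$ arrives within the epoch of $I$.

At the end of an epoch, call one of its blocks $I$ a \emph{step} if it is still pending and $b_I<b_{I'}$ for all later blocks $I'$ of the epoch. We claim that an invalid stream passing the direct tests has a step with $x_I>b_I$.

Indeed, take an item of value $a$ that is present during a smaller extraction, and let $I$ be the block of the last such extraction. By the first test, the item spans $I$. Every extraction after $I$, up to that of the item, has value at least $a$. So $x_I\ge a>b_I$. By the second test, $I$ is pending at the end of its epoch, so the item is still present then. Hence $b_{I'}\ge a>b_I$ for the later blocks of the epoch, which proves the claim.

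\emph{Filters.} For each power of two $g<2\ell$, cut the stream into windows of $g$ blocks. For each positive multiple $\mu\le\ell$ of $g\kappa$, choose an independent universal hash function $h_{g,\mu}$ with $4gL$ values. For the current window and for the previous one, an array counts the present items inserted in that window, an item of value $a$ being counted at $h_{g,\mu}(\lfloor a/2^\mu\rfloor)$. In unary, each array takes $\Order(gL)$ bits. There are $\Order(\kappa)$ choices of $g$, each with at most $\ell/(g\kappa)$ choices of $\mu$, so the total is $\Order(L\ell)$.

At the end of block $I$, and before entering its own items, the arrays for $g$ count a set of at most $2gL$ items. All of them span $I$, and they include every spanning item inserted in the $g$ blocks before $I$. At that moment, let $\mu(I,g)$ be the largest $\mu$ for which both counters at $h_{g,\mu}(\lfloor b_I/2^\mu\rfloor)$ are zero, or $0$ if there is no such $\mu$. We keep these numbers until the epoch ends.

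\emph{Final test.} For the first step $I$ of an epoch, put $\mu_I=0$. For any other step, let $g_I$ be its distance in blocks to the previous step, rounded up to a power of two, and put $\mu_I=\mu(I,g_I)$. Note that $\sum_Ig_I\le2m$. Define
\[\Delta_I=\lfloor b_I/2^{\mu_I}\rfloor-\lfloor x_I/2^{\mu_I}\rfloor\]
for steps, and $\Delta_I=0$ for other blocks.

Let $\mathcal F$ be the set of $z\in\{0,\dots,U\}^m$ with $\sum_I\log(1+z_I)\le24m\kappa$. Self-delimiting codes show that $|\mathcal F|=2^{\Order(m\kappa)}$. Take a prime $P>\max(4m|\mathcal F|,2U)$ of $\Order(m\kappa)$ bits, and a fresh uniform $\xi$ modulo $P$. We compute $\sum_I\Delta_I\xi^I\bmod P$. The term in $b_I$ is added when the epoch ends, and the term in $x_I$ when it arrives. In between we only keep $\mu_I$, in $\Order(\kappa)$ bits. We accept if the sum equals $\sum_Iz_I\xi^I\bmod P$ for some $z\in\mathcal F$. This is decided by enumeration, in space $\Order(m\kappa)$.

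\emph{Invalid streams.} Let $I$ be the first step with $x_I>b_I$. We show that $\Delta_I<0$. This is clear if $\mu_I=0$. Otherwise $I$ has a previous step $I^-$ in its epoch. As $I^-$ is pending at the end of the epoch, every item spanning $I^-$ spans $I$. So if the item defining $x_I$ were inserted before $I^-$, we would have $x_{I^-}=x_I>b_I>b_{I^-}$, against the choice of $I$.

That item was thus counted in the arrays for $g_I$. Since the counters of $b_I$ were zero, $\lfloor x_I/2^{\mu_I}\rfloor\ne\lfloor b_I/2^{\mu_I}\rfloor$, and so $\Delta_I<0$. Hence $\Delta$ differs modulo $P$ from every $z\in\mathcal F$, and we accept with probability at most $m|\mathcal F|/P\le1/4$.

\emph{Valid streams.} The direct tests pass. For a step $I$, let $\mu^*\le\ell$ be the least nonnegative integer with $\lfloor b_I/2^{\mu^*}\rfloor=\lfloor x_I/2^{\mu^*}\rfloor$. Then $\Delta_I\ge0$ and $\log(1+\Delta_I)\le\max(0,\mu^*-\mu_I)$.

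For $\mu<\mu^*$, every counted value $a\le x_I$ has $\lfloor a/2^\mu\rfloor<\lfloor b_I/2^\mu\rfloor$. So for each positive multiple $\mu<\mu^*$ of $g_I\kappa$, the two counters are zero with probability at least $1/2$, independently. It follows that $\Exp\log(1+\Delta_I)\le2g_I\kappa$, except for the first step of an epoch, which contributes at most $\ell$. Therefore
\[\Exp\sum_I\log(1+\Delta_I)\le4m\kappa+\ell\lceil m/\ell\rceil\le6m\kappa.\]
By Markov's inequality, $\Delta\in\mathcal F$ with probability at least $3/4$, and then we accept.
\end{proof}

\begin{thebibliography}{99}
\bibitem{begkn} M.~Blum, W.~Evans, P.~Gemmell, S.~Kannan and M.~Naor. Checking the correctness of memories. \emph{Algorithmica}, 12, 1994.
\bibitem{cckm} A.~Chakrabarti, G.~Cormode, R.~Kondapally and A.~McGregor. Information cost tradeoffs for Augmented Index and streaming language recognition. \emph{SIAM J. Comput.}, 42(1), 2013. arXiv:1004.3304.
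\bibitem{ck} A.~Chakrabarti and R.~Kondapally. Everywhere-tight information cost tradeoffs for Augmented Index. In \emph{APPROX-RANDOM}, 2011.
\bibitem{ckm} M.~Chu, S.~Kannan and A.~McGregor. Checking and spot-checking the correctness of priority queues. In \emph{ICALP}, 2007.
\bibitem{ct} T.~Cover and J.~Thomas. \emph{Elements of Information Theory}. Wiley, 1991.
\bibitem{fcab} L.~Fan, P.~Cao, J.~Almeida and A.~Broder. Summary cache: a scalable wide-area web cache sharing protocol. \emph{IEEE/ACM Trans. Netw.}, 8(3), 2000.
\bibitem{fm} N.~Fran\c{c}ois and F.~Magniez. Streaming complexity of checking priority queues. In \emph{STACS}, 2013. arXiv:1209.4971.
\bibitem{gppr} C.~Gavoille, D.~Peleg, S.~P\'erennes and R.~Raz. Distance labeling in graphs. \emph{J. Algorithms}, 53:85--112, 2004.
\bibitem{jn} R.~Jain and A.~Nayak. The space complexity of recognizing well-parenthesized expressions in the streaming model: the Index function revisited. \emph{IEEE Trans. Inf. Theory}, 60(10), 2014. arXiv:1004.3165.
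\bibitem{mmn} F.~Magniez, C.~Mathieu and A.~Nayak. Recognizing well-parenthesized expressions in the streaming model. \emph{SIAM J. Comput.}, 43(6), 2014.
\bibitem{mnsw} P.~B.~Miltersen, N.~Nisan, S.~Safra and A.~Wigderson. On data structures and asymmetric communication complexity. \emph{J. Comput. Syst. Sci.}, 57(1), 1998.
\end{thebibliography}

\appendix

\section{Deferred proof for the lower bounds}\label{app:lb}

The idea is that an accepting view must bias the bit $X[K]$, whereas $S$ does not. Few bits after $K$ can be biased in this way, so $K$ lies in a short list.

\begin{proof}[Proof of Lemma~\ref{lem:view}]
For a string $y$, let $\alpha_\omega(y*)$ be the sum of $\alpha_\omega(x)$ over all $x$ with prefix $y$. For $|y|=k-1$, define
\[g_\omega(y)=\frac{\alpha_\omega(y1*)}{\alpha_\omega(y*)},\qquad f_\varsigma(y)=\Pr(X[k]=1\mid S=\varsigma,\ X[1,k-1]=y).\]
Put $g_k=g_W(X[1,k-1])$ and $f_k=f_S(X[1,k-1])$. These are almost surely well defined, and they are functions of $(X,W)$. So is the set
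\[\mathcal B=\{k:\ g_k<1/4\ \text{and}\ f_k\ge3/8\}.\]

\emph{Step 1: $g_K$ is often small.} If $g_\omega(y)\ge1/4$ then $\alpha_\omega(y0*)\le3\alpha_\omega(y1*)$. Hence
\[\Pr(X[K]=0,\ W\text{ accepts},\ g_K\ge1/4)\le\frac3{M2^M}\sum_{\omega\text{ accepting}}\ \sum_{|y|<M}\alpha_\omega(y1*)\beta_\omega(y0)\le\frac{3\delta}2.\]
The last inequality holds because the double sum adds up the acceptance probabilities of the $M2^M/2$ faulty pairs. Since $\Pr(X[K]=0,\ W\text{ accepts})\ge(1-\delta)/2$, we get $\Pr(g_K<1/4)\ge1/2-2\delta$.

\emph{Step 2: $f_K$ is rarely small.} By the chain rule, $\sum_k\Exp\kl(f_k\|1/2)=\mi(X:S)\le\delta M$. If $f_k<3/8$ then $\kl(f_k\|1/2)\ge1/32$. So a uniform index $K'$ independent of $(X,S)$ has $\Pr(f_{K'}<3/8)\le32\delta$. As $\mi(K:X,S)=\mi(K:S|X)\le\delta$, the laws of $(X,S,K)$ and $(X,S,K')$ are at total variation distance at most $\sqrt\delta$. Hence $\Pr(f_K<3/8)\le32\delta+\sqrt\delta$. With Step~1,
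\[\Pr(K\in\mathcal B)\ge1/2-34\delta-\sqrt\delta\ge3/8.\]

\emph{Step 3: few elements of $\mathcal B$ follow $K$.} By property~(i), given $W=\omega$ and $Q=u$, the law of $X$ is proportional to $\alpha_\omega$ on the strings with prefix $u$. Under this law, the bits after $u$ have successive conditional means $g_k$. Let $\nu_{\varsigma,u}$ be the law of $X$ given that $S=\varsigma$ and that $u$ is a prefix of $X$, without conditioning on $K$. Under $\nu_{\varsigma,u}$, these means are $f_k$. Writing $P_{X|Y}$ for the law of $X$ given $Y$, the chain rule gives
\[\Exp\sum_{k>K}\kl(g_k\|f_k)=\Exp\kl(P_{X|W,Q}\|\nu_{S,Q})=\mi(X:W|S,Q)+\Exp\kl(P_{X|S,Q}\|\nu_{S,Q}).\]
To bound the last term, split $\mi(X:K|S)=\Exp\kl(P_{X|S,K}\|P_{X|S})$ by the chain rule into the contribution of the first $K$ bits and that of the remaining bits. The latter is exactly this term, which is therefore at most $\mi(X:K|S)\le\mi(K:X,S)\le\delta$.

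The whole expression is thus at most $2a$. Each $k\in\mathcal B$ has $\kl(g_k\|f_k)\ge1/32$, so $\Exp|\mathcal B\cap(K,M]|\le64a$. By Markov's inequality, $|\mathcal B\cap(K,M]|\ge512a$ with probability at most $1/8$.

\emph{Step 4: the list.} Let $\mathcal L$ consist of the $512a$ largest elements of $\mathcal B$, or all of them if there are fewer. It is a function of $(X,W)$, and $\pi=\Pr(K\in\mathcal L)\ge1/4$. We may assume $L\ge512a$, since otherwise the lemma is trivial. Revealing whether $K\in\mathcal L$ costs at most one bit, so
\[\h(K|X,J,W)\le1+\pi\log(512a)+(1-\pi)\log L\le1+\log L-\frac14\log\frac L{512a}.\]
The lemma follows since $\h(K|X,J)=\log L$.
\end{proof}

\section{Deferred proof for the algorithms}\label{app:algo}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
Write $\theta=\theta_j$, so that $1\le\theta\le N^{\Order(1)}$. Consider the tracked groups other than the given one. Let $Y$ be the number of heights they contain, and $T$ the number of operations of the block whose value lies in one of them. Then $\Exp Y\le\gamma2^j\theta$ and $\Exp T\le\gamma2^j$. We store only the nonzero entries of the table.

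Suppose $i=0$. List these entries by increasing height. Describe each by its content and by its distance $d$ to the previous one, counted among the tracked heights, using self-delimiting binary codes. The contents take $\Order(T+D\log N)$ bits. There are at most $T+D$ distances, and their sum is at most $Y+D$. Each takes $\Order(\log(2d))=\Order(\log(2\theta)+d/\theta)$ bits. At all times the size is thus
\[\Order\bigl(T\log(2\theta)+Y/\theta+D\log N\bigr),\]
which has the required expectation. When all groups are tracked, the same count with no given group, $T\le2^j$ and $Y\le2^j\theta$ proves the last claim.

Suppose $i>0$. Each nonzero entry is stored with the name of its cell, in $\Order(\log N)$ bits. The given group has at most $D$ entries. If $\theta\ge\sqrt D$, then $\log N=\Order(\log(2\theta))$, and the other groups have at most $T$ nonzero entries, which gives the bound. If $\theta<\sqrt D$, the expected number of other tracked cells is at most $\gamma(2^j\theta/D+1)\le\gamma2^j/\sqrt D+1$. Since $\log N=\Order(\sqrt D)$, the bound follows again.
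\end{proof}

\end{document}
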